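# The groups of $\mathbb D_{10}$-sextics, computed by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of Degtyarev's theorem on the groups $\pi_1(\mathbb P^2\smallsetminus B)$, where $B$ is an irreducible sextic with simple singularities whose group maps onto $\mathbb D_{10}$. The presentations come from a pencil in which the whole calculation takes place over one real segment. The two large groups, of orders $960$ and $21600$, are identified using a Clifford group and a two-dimensional representation in characteristic $3$.

## 1. Introduction

### 1.1. Motivation

Let $\mathbb Z_n$ and $\mathbb D_n$ denote the cyclic and dihedral groups of order $n$. An irreducible plane sextic $B$ with simple singularities is called a *$\mathbb D_{10}$-sextic* if $\pi_1(\mathbb P^2\smallsetminus B)$ maps onto $\mathbb D_{10}$. A. Degtyarev found these curves as counterexamples to a conjecture of M. Oka, and he classified them before any of their groups was known.

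**Theorem 1.1** ([D1]; restated in [AD]). *There are exactly eight equisingular deformation families of $\mathbb D_{10}$-sextics. They are distinguished by their sets of singularities, which are*
$$4\mathbf A_4,\quad 4\mathbf A_4\oplus\mathbf A_1,\quad 4\mathbf A_4\oplus2\mathbf A_1,\quad 4\mathbf A_4\oplus\mathbf A_2,$$
$$\mathbf A_9\oplus2\mathbf A_4,\quad \mathbf A_9\oplus2\mathbf A_4\oplus\mathbf A_1,\quad \mathbf A_9\oplus2\mathbf A_4\oplus\mathbf A_2,\quad 2\mathbf A_9 .$$

The eight groups were determined in [D2]; the first two were also found by C. Eyral and M. Oka [EO]. The proof in [D2] constructs an involution of each sextic by means of $K3$-surfaces and applies van Kampen's method to a trigonal curve in the quotient. For three families, including both large groups, it then hands the presentation to GAP. The later account [AD] refers back to that calculation, and I know of no other proof of finiteness in the two large cases. The aim of this note is a proof that can be checked entirely by hand.

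### 1.2. Principal results

We write $G'$, $G''$, … for the derived series of a group $G$.

**Theorem 1.2** (cf. [D2]). *Let $B$ be a $\mathbb D_{10}$-sextic and $\pi=\pi_1(\mathbb P^2\smallsetminus B)$. Then $\pi$ is finite and $\pi/\pi''\cong\mathbb D_{10}\times\mathbb Z_3$; in particular, $\pi/\pi'\cong\mathbb Z_6$ and $\pi'/\pi''\cong\mathbb Z_5$. The group $\pi''$ is trivial except in the following two cases.*

1. *For $4\mathbf A_4\oplus2\mathbf A_1$, one has $\pi\cong(T\rtimes\mathbb D_{10})\times\mathbb Z_3$, where $T=\pi''$ is extraspecial of order $32$. Thus $|\pi|=960$, $\pi''/\pi'''\cong\mathbb Z_2^4$, and $\pi'''\cong\mathbb Z_2$.*
2. *For $\mathbf A_9\oplus2\mathbf A_4\oplus\mathbf A_2$, one has $|\pi|=21600$, and $\pi''\cong SL_2(\mathbb F_9)$ is the perfect group of order $720$.*

Like [D2], we use Theorem 1.1 and van Kampen's theorem [vK]. Theorem 1.1 rests on the theory of $K3$-surfaces; we make no other use of that theory. From group theory we need the icosahedral presentation $\mathbb A_5=\langle t,\beta\mid t^2=(t\beta)^3=\beta^5=1\rangle$ and the following classical fact.

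**Theorem 1.3** ([Di, §§239–261]; see [F, Theorems B and C]). *A finite subgroup of $PGL_2(\overline{\mathbb F}_3)$ that fixes no point of the projective line is dihedral, isomorphic to $\mathbb A_5$, or conjugate to $PSL_2(\mathbb F_{3^n})$ or $PGL_2(\mathbb F_{3^n})$ for some $n\ge1$.*

### 1.3. Contents

In Section 2 we write down one sextic in each family, as the pull-back of a fixed quartic $C$ to a double plane. Section 3 computes the groups.

The geometric simplification is the choice of the pencil. We project $C$ two-to-one, rather than three-to-one as in [D2]. All singular fibers then lie over one real segment, over which every point of the curve is real and the two branches of $C$ never cross. The generators are the two meridians at a cusp of $C$ and one involution. In these generators the relations are short enough to be analyzed directly.

### 1.4. Acknowledgements

Several ideas come from [D2]: the curve $C$ (an affine part of the trigonal curve used there), its double coverings, the content of Lemma 3.1, and the use of perturbations for the smaller groups. It is also remarked there that a symmetric representative of each family can be exhibited directly. Whatever we need of this is proved below.

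Reading relations off a real picture is a standard technique; see [ACM] for a systematic treatment. The double coset count and the trace identities in 3.3 are classical devices. I believe the use of this pencil and the analysis of the two large groups to be new.

## 2. The construction

### 2.1. The curve $C$

Let $C\subset\mathbb C^2$ be the curve
$$x=\frac{\tau^2(2\tau-1)}{(\tau-1)^2},\qquad y=\tau^2 .$$
Along $C$ one has
$$(y-1)^2x-y(3y-1)=2\tau^5. \tag{2.1}$$
Squaring gives the equation of $C$:
$$f(x,y)=(y-1)^2x^2-2y(3y-1)x-y^2(4y-1)=0 .$$

By (2.1), the only singular point of $C$ in $\mathbb C^2$ is a cusp of type $\mathbf A_4$ at the origin, with tangent $x+y=0$. Over $y>0$ the curve consists of two real branches, the *left* one ($\tau<0$) and the *right* one ($\tau>0$). By (2.1), the right branch always has the larger $x$. At $y=1$ it goes to $x=+\infty$ and comes back.

### 2.2. The double coverings

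Let $L$ be a line or a parabola $y=s(x)=s_2x^2+s_1x+s_0$, where $s$ is not constant and $s_2\ne1/4$. Let $B_L\subset\mathbb P^2$ be the closure of the curve
$$f\bigl(x,s(x)+w^2\bigr)=0 .$$
This is a sextic, and it avoids the point at infinity of the $w$-axis.

**Lemma 2.1.** *Assume that $L$ is not tangent to $C$ at the cusp and that it crosses $C$ transversally at some smooth point. Then $B_L$ is irreducible, and its singularities are:*

- *over the origin, $\mathbf A_9$ if $s_0=0$ and $2\mathbf A_4$ otherwise;*
- *at infinity, $\mathbf A_9$ if $s_2=0$ and $2\mathbf A_4$ otherwise;*
- *$\mathbf A_{n-1}$ over each smooth point of $C$ where $L$ meets $C$ with multiplicity $n\ge2$.*

*Proof.* The affine part of $B_L$ is the double covering $w^2=y-s(x)$ of $C$. It is irreducible because $y-s(x)$ has a simple zero on $C$.

A contact of order $n$ at a smooth point gives the local equation $w^2=\xi^n$. An $\mathbf A_4$ point off $L$ is doubled. An $\mathbf A_4$ point where $L$ is transversal to the tangent gives $\xi^2=w^{10}$.

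At infinity, put $v=1/x$ and $\eta=y/x^2$. The covering becomes $(w/x)^2=\eta-s_2-s_1v-s_0v^2$, and $C$ has two points with $v=0$. One of them, $\eta=1/4$, is smooth and off the branch curve. At the other, $\tau=1$, the functions $v$ and $\eta-v^2=(\tau^2-1)v^2$ vanish to orders $2$ and $5$. This is an $\mathbf A_4$ point with tangent $\eta=0$, and the same local models apply. ∎

### 2.3. The eight sextics

The following identities hold on $C$:
$$(\tau-1)^2(5y-27x+256)=(5\tau-4)(\tau-4)^3, \tag{2.2}$$
$$(\tau-1)^4\bigl((32x-1)^2-125y\bigr)=(11\tau^2-8\tau+1)(19\tau^2-2\tau-1)^2, \tag{2.3}$$
$$(\tau-1)^2(y-x)=\tau^2(\tau^2-4\tau+2). \tag{2.4}$$
With Lemma 2.1, they give three of the sets of singularities.

| Branch curve | Singularities of $B_L$ |
|---|---|
| $L_1\colon\ 5y=27x-256$ | $\mathbf A_9\oplus2\mathbf A_4\oplus\mathbf A_2$ |
| $L_2\colon\ 125y=(32x-1)^2$ | $4\mathbf A_4\oplus2\mathbf A_1$ |
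| $L_3\colon\ y=x$ | $2\mathbf A_9$ |

By (2.2), $C$ has an ordinary inflection at $\tau=4$. Let $L_4$ be the osculating parabola $y=s(x)$ at a nearby real point, chosen on the side where $s_2<0$. Its left half is close to $L_1$ on a large compact set, while its vertex and its right half are far away.

The parabola $L_4$ meets $C$ three-fold near $\tau=4$ and once near $\tau=4/5$. In addition, the right branch of $C$ crosses its right half just before and just after $\tau=1$. This accounts for all six roots of $(\tau-1)^4(y-s(x))$. Hence $L_4$ gives $4\mathbf A_4\oplus\mathbf A_2$.

Finally, adding a small real linear function to $s$ splits the triple intersection of $C$ with $L_1$ or $L_4$ into real points, of multiplicities $(2,1)$ or $(1,1,1)$ as we choose. This gives the remaining four sets of singularities.

## 3. Calculation of the groups

### 3.1. The reduction

Let $\pi=\pi_1(\mathbb P^2\smallsetminus B_L)$. Let $d$ be a meridian of $L$, and let $\lambda$ be a large circle in a line $x=x_0$. Put
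$$\Pi=\pi_1\bigl(\mathbb C^2\smallsetminus(C\cup L)\bigr)\big/\langle\!\langle d^2,\lambda^2\rangle\!\rangle,\qquad \Gamma=\Pi/\langle\!\langle d\rangle\!\rangle,\qquad \bar g=dgd .$$
The leading coefficient of $f$ in $y$ is constant, so the conjugacy class of $\lambda$ does not depend on $x_0$. The group $\Gamma=\pi_1(\mathbb C^2\smallsetminus C)/\langle\!\langle\lambda^2\rangle\!\rangle$ does not depend on $L$.

**Lemma 3.1.** *One has $\Pi=\pi\rtimes\langle d\rangle$, where $\pi$ is the kernel of the linking number with $L$ modulo $2$. Hence $\Gamma$ is the quotient of $\pi$ by the relations $\bar g=g$. In particular, $\pi=\Gamma$ if $d$ is central.*

*Proof.* The complement of $B_L\cup\{w=0\}$ in $\mathbb C^2$ is the double covering of $\mathbb C^2\smallsetminus(C\cup L)$ defined by this linking number. Restoring the line $w=0$ kills the conjugates of $d^2$. Restoring the line at infinity kills the conjugates of a large circle in the line $x=x_0$, and this circle projects to $\lambda^2$. ∎

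We also use the following remark three times.

**Lemma 3.2.** *Let a group be generated by pairwise conjugate elements, each of which centralizes or inverts $g$. If one of them centralizes $g$, then $g$ is central.*

*Proof.* The group acts on $\langle g\rangle$ through an abelian quotient, so conjugate elements act in the same way. ∎

### 3.2. Van Kampen's method

Let $D\subset\mathbb P^1\times\mathbb C$ be the union of $C$, $L$, and the section $x=\infty$, and project it to the $y$-line. The singular fibers are:

- $y=0$, which contains the cusp;
- $y=1$, where the right branch is simply tangent to $x=\infty$;
- the fibers through $C\cap L$ and through the vertex of $L$, if there is one.

For each $L$ in 2.3, they lie over a segment $I=[0,y_1]$ over which all points of $D$ are real. The complement of $D$ deformation retracts to its part over a thin neighborhood of $I$. There the section $x=i$ avoids $D$, so van Kampen's theorem applies. We state it in terms of the real picture, with $y$ pointing up.

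As a base "point" we use the contractible set $V=\{y\in I,\ \operatorname{Im}x\ge0\}\smallsetminus D$. Each real arc of $D$ has a meridian, which leaves $V$ on the left of the arc, passes through $\operatorname{Im}x<0$, and returns on the right. In a regular fiber we list the meridians from left to right, ending with the meridian $e$ of $x=\infty$. They generate the group, and their product is $1$.

The other defining relations come from the local braids at the singular fibers. These are powers of the half-twist $\sigma\colon(g,h)\mapsto(ghg^{-1},g)$.

**(R1)** If two adjacent arcs $g,h$ meet with multiplicity $n$, the relation is $(gh)^n=(hg)^n$. Above the intersection, the pair becomes $\sigma^n(g,h)$. By the relation, this equals $\sigma^{-n}(g,h)$.

**(R2)** The two arcs $g,h$ at the vertex of $L$ satisfy $g=h$. The two arcs $a,b$ at the cusp, if it is not on $L$, satisfy
$$ababa=babab. \tag{3.1}$$

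Relation (3.1) implies that $b=(ab)^2a(ab)^{-2}$, that conjugation by $ababa$ interchanges $a$ and $b$, and that $(ab)^5=(ababa)^2$ commutes with $a$ and $b$.

We also need an expression for $\lambda$.

**(R3)** Suppose that a line $x=x_0$ meets $C\cup L$ transversally at four real points over $I$. List the arcs that it meets from bottom to top: $g_1,\dots,g_k$ where $dx/dy<0$, and $h_1,\dots,h_l$ where $dx/dy>0$. Then $\lambda$ is conjugate to $g_1\cdots g_k\,h_l\cdots h_1$.

To see this, let $\lambda$ run up along $I$, passing the four points with $\operatorname{Im}y<0$, and return with $\operatorname{Im}y>0$. Near an arc $x=\psi(y)$, the normal coordinate $x_0-\psi(y)$ has imaginary part of the same sign as $-\psi'\operatorname{Im}y$. So the loop picks up the $g_i$ on its way up and the $h_i$ on its way down.

### 3.3. The set of singularities $\mathbf A_9\oplus2\mathbf A_4\oplus\mathbf A_2$

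**The presentation.** Let $L=L_1$, and put
$$p=a^{-1}ba,\qquad q=aba^{-1}.$$
By (2.2), all events over $y>0$ occur on the right branch. With the values of $\tau$ shown above the arrows, the meridians are
$$(a,b,d,e)\xrightarrow{4/5}(a,d,b,e)\xrightarrow{\ 1\ }(a,d,q,*)\xrightarrow{\ 4\ }(a,q',d',*).$$

The first crossing gives $\bar b=b$. At $\tau=1$ we have $be=(ad)^{-1}$, so the relation says that $(ad)^2$ commutes with $b$. Equivalently, the two expressions $(ad)b(ad)^{-1}=q$ and $(ad)^{-1}b(ad)=\bar p$ for the new meridian agree. At $\tau=4$, the relation $(dq)^3=(qd)^3$ reads $pqp=qpq$, and
$$d'=(dq)d(dq)^{-1}=pq^{-1}d. \tag{3.2}$$
For $x_0\gg0$, rule (R3) gives $\lambda=q\cdot q'd'\cdot b=qdqb$.

Thus $\Pi$ is generated by $a,b,d$, with defining relations (3.1) and
$$d^2=1,\qquad \bar b=b,\qquad \bar p=q,\qquad pqp=qpq,\qquad (qdqb)^2=1. \tag{3.3}$$

If we put $d=1$, then (3.3) says that $a^2$ is central and $a^6=1$. The resulting group has order at most $3\cdot10$, and it maps onto both $\mathbb D_{10}$ and $\mathbb Z_3$. Therefore
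$$\Gamma\cong\mathbb D_{10}\times\mathbb Z_3. \tag{3.4}$$

Relation (3.1) can be written as $bab=pbq$. Hence
$$a=b^{-1}pbqb^{-1},\qquad \bar a=b^{-1}qbpb^{-1}. \tag{3.5}$$
It follows that $\pi=\langle a,\bar a,b\rangle=\langle a,b\rangle=\langle b,p,q\rangle$, and that $(ab)^5$ is central in $\pi$.

**Step 1: a normal subgroup of order at most $10$.** Put
$$\Delta=pqp=qpq,\qquad t=pb^{-1},\qquad u=qb^{-1}.$$
The last relation in (3.3) says that $qp\cdot b\cdot pq=b^{-1}$, or equivalently $pq\cdot b\cdot qp=b^{-1}$. Hence $\Delta b\Delta=pb^{-1}p=qb^{-1}q$, that is,
$$\omega:=\Delta b\Delta b^{-1}=t^2=u^2 .$$
Since $ata^{-1}=u^{-1}$, the element $a$ inverts $\omega$. So does $ababa$, because it inverts $u=aba^{-1}b^{-1}$. Hence $b$ inverts $\omega$, and so does every word of odd length in $a,b$.

In particular, $1=\omega\cdot\Delta^{-1}\omega\Delta=\Delta b\Delta^2b^{-1}\Delta$, so $b$ inverts $\Delta^2$. But $p$ and $q$ centralize $\Delta^2$. By Lemma 3.2, $\Delta^2$ is central, and so $\Delta^4=1$.

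Conjugation by $\Delta d$ fixes $p$ and $q$ and sends $b$ to $\theta b$, where $\theta=\omega\Delta^2$. Words of odd length invert $\theta$. By (3.5), this conjugation sends $a$ to $\theta^3a$, and therefore it sends $q=aba^{-1}$ to $\theta^5q$. Thus $\theta^5=1$, which gives
$$\omega^5=\Delta^2,\qquad\omega^{10}=1 .$$

**Step 2: the group $G=\pi/\langle\omega\rangle$ has order at most $2160$.** In $G$ we have $t^2=u^2=\Delta^2=1$, and $\Delta$ commutes with $b$ and interchanges $t$ and $u$. Put $\beta=b\Delta$. Then $(t\beta)^3=(p\Delta)^3=pqp\Delta=1$, and likewise $(u\beta)^3=1$.

By (3.5), $ba=t\beta^2u$. Computing $ab$ as $u\cdot ba$ and as $b^{-1}(ba)b$, we get
$$ab=u\,t\beta^2\,u=\beta^{-1}u\beta^2t\beta. \tag{3.6}$$
The element $t\beta^2$ is conjugate to $\beta t\beta=t\beta^{-1}t$. So $ab$ is conjugate to $\beta^{-1}$, and $\beta^5$ is central.

Multiply the second equality in (3.6) by $u$ on the left and use $u\beta^{-1}u=\beta u\beta$. This gives $t\beta^2u=\beta u\beta^3t\beta$. This equality and its conjugate by $\Delta$ can be written as
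$$u(\beta^3t\beta)u=\beta^{-1}t\beta^2,\qquad u(\beta t\beta^3)u=\beta^2t\beta^{-1}. \tag{3.7}$$
By the first of these, $\beta^4t=\beta^5(t\beta)^{-1}$ is conjugate to $t\beta$. Taking cubes gives $\beta^{15}=1$.

Let $H=\langle t,\beta\rangle$. Then $H/\langle\beta^5\rangle$ is a quotient of $\mathbb A_5$, so $|H|\le180$. By (3.7), the subgroup $S=H\cap uHu$ contains $\beta^3t\beta$ and $\beta t\beta^3$, as well as $\beta^5$.

Realize $\mathbb A_5$ by $\beta=(0\,1\,2\,3\,4)$ and $t=(1\,2)(3\,4)$, acting on the left. Then $\beta^3t\beta=(1\,4\,3)$ and $\beta t\beta^3=(1\,4\,2)$ generate the stabilizer of $0$. As $\mathbb A_5$ is doubly transitive, we get $[H:S]\le5$ and $H=S\cup S\beta S$.

Since $uSu=S$ and $u\beta u=\beta^{-1}u\beta^{-1}$, it follows that $uHu\subset H\cup HuH$. So $H\cup HuH$ is the subgroup $\langle t,u,\beta\rangle$, and it has at most $6|H|$ elements. The involution $\Delta$ normalizes this subgroup and, together with it, generates $G$. Hence $|G|\le2\cdot6\cdot180$, and
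$$|\pi|\le21600 .$$

**Step 3: a representation in characteristic $3$.** Choose $\varphi,m\in\overline{\mathbb F}_3$ with $\varphi^2=\varphi+1$ and $m^2=2\varphi$. Then
$$m^4+m^2-4=6\varphi=0 .$$
Choose matrices $a,b\in SL_2(\overline{\mathbb F}_3)$ with $\operatorname{tr}a=\operatorname{tr}b=m$ and $\operatorname{tr}ab=\varphi$, and put
$$d=\frac{b-b^{-1}}{\sqrt{m^2-4}} .$$
Then $d$ commutes with $b$, $\operatorname{tr}d=0$, and $\det d=-1$. Any matrix with this trace and determinant is an involution.

For $g,h\in SL_2$ with $\operatorname{tr}g=\operatorname{tr}h$ and $\operatorname{tr}gh=\kappa$, the Cayley–Hamilton theorem gives
$$ghg-hgh=(\kappa-1)(g-h),\qquad ghghg-hghgh=(\kappa^2-\kappa-1)(g-h).$$
In particular, (3.1) holds. Fricke's formula for the trace of a commutator gives
$$\operatorname{tr}qb^{-1}=2m^2+\varphi^2-m^2\varphi-2=3\varphi-3=0 .$$
We now use the identity $\operatorname{tr}gh+\operatorname{tr}g^{-1}h=\operatorname{tr}g\operatorname{tr}h$. It gives $\operatorname{tr}qb=m^2$, and it verifies the rest of (3.3):

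- We have $\operatorname{tr}a(b-b^{-1})=2\varphi-m^2=0$. So $(ad)^2=1$, and hence $\bar p=q$.
- We have $\operatorname{tr}pq=\operatorname{tr}dqdq=(\operatorname{tr}dq)^2+2=m^4/(m^2-4)+2=1$. So $pqp=qpq$.
- We have $\operatorname{tr}q(b-b^{-1})qb=(m^4-2)+(m^2-2)=0$. So $(qdqb)^2=1$.

Thus $\pi$ maps onto the matrix group $R=\langle a,b\rangle$.

The trace $\operatorname{tr}b^2=1-\varphi$ is a root of $X^2-X-1$, so the eigenvalues of $b^2$ are primitive tenth roots of unity. The same holds for $a^2$. Hence $-1\in R$, and $a,b$ have order $10$ in $PGL_2$. They have no common eigenvector, since their commutator has trace $0\ne2$.

So the image of $R$ in $PGL_2$ has no fixed point. It is not $\mathbb A_5$, which has no elements of order $10$. It is not dihedral, since such elements cannot generate a dihedral group. By Theorem 1.3, it is conjugate to $PSL_2(\mathbb F_{3^n})$ or $PGL_2(\mathbb F_{3^n})$, and $n$ is even because $5$ divides the order.

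Therefore $R$ contains a conjugate of $SL_2(\mathbb F_9)$. This subgroup is perfect, so it lies in $R''$, and $|\pi''|\ge720$. Also $|\pi/\pi''|\ge30$, because $\pi$ maps onto the metabelian group $\Gamma$. Comparing with Step 2, we conclude that
$$|\pi|=21600,\qquad \pi/\pi''=\Gamma,\qquad \pi''\cong SL_2(\mathbb F_9).$$

**Remark.** The summary in the arXiv version of [AD] gives the order of $\pi''$ as $120$. The calculation above confirms the value $720$ of [D2].

### 3.4. The set of singularities $4\mathbf A_4\oplus2\mathbf A_1$

**The presentation.** Let $L=L_2$. Its vertex is $(1/32,0)$, so the meridians just above $y=0$ are $(a,b,d,d,e)$, and $e=(ab)^{-1}$.

In order of increasing $y$, the roots of (2.3) are approximately $0.16$ (simple), $-0.18$ (double), $0.29$ (double), and $0.57$ (simple). The first three have $x<0$, so they lie on the left half of $L$. The last lies on the right half, which the right branch must cross before $y=1$. Put
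$$k=a\bar a^{-1},\qquad c=kbk^{-1},\qquad j=bc^{-1}.$$
Since $ada^{-1}=kd$, rule (R1) gives
$$(a,b,d,d,e)\to(a,d,b,d,e)\to(*,kd,b,d,e)\to(*,*,c,d,e)\to(*,*,d,c,e).$$
At $y=1$ the arcs $c$ and $e$ touch, and $ce=(aj)^{-1}$. For small $x_0<0$, the line $x=x_0$ meets $a$ and $b$ near the origin, $d$ near $y=1/125$, and $c$ near $\tau=1/2$. Rule (R3) gives $\lambda=abdc$.

Thus $\Pi$ is generated by $a,b,d$, with defining relations (3.1), $d^2=1$, and
$$\bar b=b,\quad [a,\bar a]=1,\quad [b,c]=1,\quad \bar c=c,\quad [(aj)^2,c]=1,\quad (abdc)^2=1. \tag{3.8}$$
The first five relations in (3.8) come from the five events, in order.

**Step 1: two central elements.** We have $\bar k=k^{-1}$, so $c=\bar c=k^{-1}bk$. Hence conjugation by $k$ fixes $a$, interchanges $b$ and $c$, and inverts $j$. In particular, $k^2$ is central in $\pi=\langle a,b,k\rangle$. The last relation in (3.8) becomes $k=(abc)^2$, so $\pi=\langle a,b,c\rangle$.

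By the fifth relation, $aja$ commutes with $c$. So does $\overline{aja}=k^{-2}aj^{-1}a$. Conjugating by $k$, we see that $aja$ also commutes with $b$. Thus $\zeta=(aj)^2$ commutes with $b$, $c$, and $aj$, and is central.

Conjugating $\zeta$ by $k$ gives $(aj)^2=(aj^{-1})^2$, which means that $a$ inverts $j^2$. Since $b$ and $c$ centralize $j^2$, Lemma 3.2 shows that $j^2$ is central, and so $j^4=1$.

**Step 2: the group $G=\pi/\langle j^2\rangle$ has order at most $480$.** In $G$ we have $jaj=\zeta a^{-1}$. So $\langle a,b,\zeta\rangle$ is normal; it therefore contains $c$ and equals $G$. Putting $z=ab$, we conclude that $z^5$ is central.

Let $j_n=z^njz^{-n}$ for $n\in\mathbb Z_5$, and let $J=\langle j_0,\dots,j_4\rangle$. Since $j_1=aja^{-1}$ and $b=z^2az^{-2}$, we have
$$a^2=\zeta j_1j_0,\qquad b^2=\zeta j_3j_2 .$$
Conjugation by $k$ sends $z$ to $zj$, and hence $z^n$ to $j_1\cdots j_nz^n$. It fixes $z^5$. It also fixes $b^2=z^2a^2z^{-2}$, because $c^2=b^2$ in $G$. These two facts read
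$$j_1j_2j_3j_4j_0=1,\qquad j_1j_2\cdot j_3j_2\cdot j_2j_1=j_3j_2 .$$
The second equation says that $(j_1j_2j_3)^2=1$. With the first, it gives $(j_4j_0)^2=1$, so consecutive $j_n$ commute. Then $(j_1j_2j_3)^2=1$ gives $(j_1j_3)^2=1$, so all the $j_n$ commute. Hence $|J|\le16$.

The subgroup $N=\langle J,z,\zeta\rangle$ normalizes $J$. It contains $a^2$, $ab$, and $b^2$, so $G=N\cup Nb$. Since $b$ commutes with $j$, every conjugate of $j$ lies in $J$. Thus $J$ is normal.

In $G/J$ we have $b=c$, so $k$ is central. Conjugating (3.1) by $d$ and substituting $\bar a=k^{-1}a$ now gives $k=1$. By Lemma 3.1, $G/J$ is a quotient of $\Gamma$. Therefore
$$|\pi|\le2\cdot16\cdot30=960 .$$

**Step 3: a Clifford representation.** Let $W$ be the group of order $64$ generated by Clifford units $\gamma_n$, $n\in\mathbb Z_5$, with $\gamma_n^2=1$ and $\gamma_l\gamma_n=-\gamma_n\gamma_l$ for $l\ne n$. The even products form an extraspecial subgroup $T$ of order $32$, with $T'=\{\pm1\}$ and $T/T'\cong\mathbb Z_2^4$.

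The group $\mathbb D_{10}$ acts on $W$ by permuting the indices. Let $\rho_l$ be the reflection $n\mapsto l-n$. In $W\rtimes\mathbb D_{10}$, put
$$a=\gamma_4\gamma_0\rho_1,\qquad b=\gamma_1\gamma_2\rho_0,\qquad d=\gamma_0 .$$
Then $z=ab$ is the rotation $n\mapsto n+1$, and $z^2az^{-2}=b$, which is (3.1). Multiplying out gives
$$\bar a=\gamma_1\gamma_4\rho_1,\quad k=\gamma_1\gamma_0,\quad c=\gamma_2\gamma_4\rho_0,\quad a\bar a=\bar aa=\gamma_4\gamma_2,\quad bc=cb=\gamma_2\gamma_3 .$$
The element $d$ commutes with $b$ and $c$. The elements $aj=\gamma_2\gamma_4\rho_1$ and $abdc=\gamma_1\gamma_3\gamma_0\rho_1$ are involutions. So all of (3.8) holds.

The image of $\pi$ contains $a$, $z$, and $\gamma_1\gamma_0$, so it is $T\rtimes\mathbb D_{10}$, of order $320$. Since $\pi$ also maps onto $\mathbb Z_3$, Step 2 gives
$$\pi\cong(T\rtimes\mathbb D_{10})\times\mathbb Z_3 .$$
The rotation $z$ fixes no nonzero element of $T/T'$. Hence $\pi'=T\rtimes\mathbb Z_5$, $\pi''=T$, and $\pi'''=\{\pm1\}$.

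### 3.5. The set of singularities $2\mathbf A_9$

Let $L=L_3$. The meridians just above $y=0$ are $(a,b,d,e)$. As $y$ goes around $0$, the point $x=y$ of $L$ makes one turn around the two points $x\approx-y$ of $C$. So $d$ commutes with $ab$.

By (2.4), the next event is a transversal crossing of $b$ and $d$, at $\tau=2-\sqrt2$. So $d$ commutes with $b$ as well. Thus $d$ is central, and $\pi=\Gamma$.

### 3.6. The other five sets of singularities

Here $L$ is $L_4$ or a perturbation of $L_1$ or $L_4$. We keep the notation $p,q$ of 3.3.

First, the relations (3.1), $\bar b=b$, and $\bar p=q$ still hold. For a line, nothing changes below the perturbed point. For a parabola, there is one more arc $d_*$, the right half of $L$, and the right branch crosses it on both sides of $y=1$. The first of these crossings gives $[b,d_*]=1$. At $y=1$ we have $be=(add_*)^{-1}$, so the new meridian is $q=d_*\bar p\,d_*$. The second crossing gives $[q,d_*]=1$, whence $\bar p=q$.

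The relation at the vertex expresses $d_*$ in terms of $d$ and $q$. So in all five cases $\Pi=\langle a,b,d\rangle$, formulas (3.5) hold, and $\pi=\langle b,p,q\rangle$. It suffices to show that $p=q$: then $\bar a=a$, the element $d$ is central, and $\pi=\Gamma$.

Suppose first that the triple intersection has been split. By (R1), the meridians of the two arcs involved generate the same subgroup $\langle d,q\rangle$ throughout. One of their intersections is transversal, so this subgroup is abelian. Hence $p=\bar q=q$.

It remains to treat $L_4$. As in 3.3, we have $pqp=qpq$. By (3.2), the vertex gives $d_*=rd$, where $r=pq^{-1}$. Since $d_*$ commutes with $b$ and $q$, we get
$$rbr^{-1}=b,\qquad rpr^{-1}=q .$$
By the braid relation, $rpr^{-1}=p^2qp^{-2}$. So $p^2$ is central in $\langle p,q\rangle$ and equals its conjugate $q^2$. It follows that $p$ and $q$ invert $r$. Since $b$ centralizes $r$, Lemma 3.2 shows that $r$ is central. Hence $q=rpr^{-1}=p$.

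### 3.7. Proof of Theorem 1.2

The eight sextics of 2.3 are irreducible and have simple singularities. By Lemma 3.1 and (3.4), their groups map onto $\mathbb D_{10}$. By Theorem 1.1, they represent all eight families of $\mathbb D_{10}$-sextics. The fundamental group of the complement is constant in an equisingular family, so 3.3–3.6 prove the theorem. ∎
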